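\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Mm}{\mathcal{M}^{-}_{\lambda,\Lambda}}
\newcommand{\Th}{\underline{\Theta}}
\newcommand{\R}{\mathbb{R}}

\title[Hessian integrability bounds]{A short proof of Hessian integrability bounds for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Nascimento and Teixeira for the optimal exponent in the $W^{2,\varepsilon}$ estimate for viscosity supersolutions. We obtain them in the stronger form
$$
\frac12\left(\frac{4\lambda\Lambda}{(\lambda+\Lambda)^2}\right)^{n-1}\le\varepsilon\le\frac{n\lambda}{(n-1)\Lambda+\lambda},
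$$
for every dimension $n\ge3$ and all ellipticity constants $0<\lambda\le\Lambda$. The lower bound follows from one application of the area formula and an elementary determinant inequality. It uses no convex envelopes, no localization and no iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded viscosity solution of the Pucci inequality
\begin{equation}\label{eq:super}
\Mm(D^2u)\le0\quad\text{in}\quad B_1\subset\R^n
\end{equation}
has second derivatives that are integrable to a small universal power. Estimates of this kind begin with Lin \cite{Lin} and Evans \cite{Evans}. Caffarelli \cite{Caff} made them a basic tool of the fully nonlinear theory; see also \cite{CC}. We write $\varepsilon=\varepsilon(n,\lambda,\Lambda)$ for the optimal power, which is defined precisely in Section~\ref{sct:prelim}.

The size of $\varepsilon$ matters because it bounds from below the codimension of the singular set in the partial regularity theorem of Armstrong, Silvestre and Smart \cite{ASS}. These authors also showed that $\varepsilon\le2\lambda/(\lambda+\Lambda)$. Lower bounds that are polynomial in $\lambda/\Lambda$ rest on the sliding paraboloids of Cabr\'e \cite{Cabre} and Savin \cite{Savin}. Le \cite{Le} reached $c(n)(\lambda/\Lambda)^{n+1}$, and Mooney \cite{Mooney} reached $c(n)(\lambda/\Lambda)^{n-1}$, with constants that decay rapidly in $n$. The main theorem of Nascimento and Teixeira \cite{NT1} states that, for $n\ge3$,
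\begin{equation}\label{eq:NT}
\mu_n\frac{\left(1+\left(1-\frac\lambda\Lambda\right)\left(1-\frac1n\right)\right)^{n-1}}{\ln n}\left(\frac\lambda\Lambda\right)^{n-1}\le\varepsilon\le\frac{n\lambda}{(n-1)\Lambda+\lambda},
\end{equation}
where $\mu_n$ is an explicit increasing sequence with $\frac14<\mu_n\to1-e^{-1}$.

Their argument for the lower bound compares the contact sets at two different openings, by means of convex envelopes and two lemmas of Mooney. It then iterates the comparison, optimizes the ratio of the openings, and estimates the optimum with the Lambert function. More recently \cite{NT3}, they integrated the comparison over all openings, treating each negative index of the Hessian separately. This determines $\varepsilon$ for $n=2$, and for $n=3$ when $\Lambda\le4\lambda$. In general it bounds $\varepsilon$ from below through the roots of $n-1$ algebraic equations.

The purpose of this paper is to show that no comparison between two openings is needed. The resulting proof is short, and it removes the logarithm from \eqref{eq:NT}.

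\begin{theorem}\label{thm:main}
For $n\ge3$ and $0<\lambda\le\Lambda$, the optimal exponent in the $W^{2,\varepsilon}$ estimate for \eqref{eq:super} satisfies
\begin{equation}\label{eq:main}
\frac12\left(\frac{4\lambda\Lambda}{(\lambda+\Lambda)^2}\right)^{n-1}\le\varepsilon\le\frac{n\lambda}{(n-1)\Lambda+\lambda}.
\end{equation}
In particular, \eqref{eq:NT} holds.
\end{theorem}

Here is the idea. Let $\Th(x)$ be the least opening of a concave paraboloid touching $u$ from below at $x$. The vertices of the touching paraboloids of opening $a$ fill $B_1$, apart from a thin boundary layer. So the integral of $\det(I+D^2u/a)$ over $\{\Th\le a\}$ is at least $|B_1|-Ca^{-1/2}$. Subtracting the measure of $\{\Th\le a\}$ gives
\begin{equation}\label{eq:idea}
|\{\Th>a\}|\le Ca^{-1/2}+\int_{\{\Th\le a\}}\left[\det\left(I+\frac{D^2u}{a}\right)-1\right]dx.
\end{equation}
Now integrate against $pa^{p-1}\,da$. The left side becomes $\int\Th^p$. A pointwise matrix inequality bounds the right side by $C+\theta\int\Th^p$ with $\theta<1$, and the last term is absorbed. To prove the matrix inequality, we dominate the determinant by a product of $n-1$ two-dimensional determinants.

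The closest earlier work is \cite{NT3}. The idea of integrating in the opening before optimizing over the Hessian is due to that paper, and the integral in Lemma~\ref{lem:matrix} appears there for matrices with two distinct eigenvalues. We do not claim to improve the exponent obtained there. The proof of \eqref{eq:idea} is the standard area argument of \cite{Cabre,Savin}. A similar estimate at a single opening serves a different purpose in \cite[Lemma 4.1]{Cassese}, and the boundary layer already occurs in \cite{Mooney}. The constant $4\lambda\Lambda/(\lambda+\Lambda)^2$ appears in the planar estimate of \cite{NT2}. Our contributions are to use \eqref{eq:idea} in place of the envelope construction, and the explicit matrix inequality. For the upper bound we use the example of \cite{NT1}, which extends that of \cite{ASS}, and only shorten its verification.

Section~\ref{sct:prelim} fixes the notation and proves \eqref{eq:idea}. Section~\ref{sct:lemma} contains the matrix inequality. The two are combined in Section~\ref{sct:lower}, where the lower bound is obtained from an estimate on the whole ball. Section~\ref{sct:upper} proves the upper bound.

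\section{Preliminaries}\label{sct:prelim}

Throughout, $n\ge3$ and $\kappa:=\Lambda/\lambda$. For a symmetric matrix $M$ with eigenvalues $e_i$,
$$
\Mm(M)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i.
$$
A \emph{supersolution} is a function $u\in C(\overline{B}_1)$ such that $\Mm(D^2\varphi(x))\le0$ whenever $\varphi\in C^2$ touches $u$ locally from below at $x\in B_1$. For $x\in B_1$, let $\Th(x)=\Th_u(x)\in[0,\infty]$ be the infimum of those $a>0$ for which some $\xi\in\R^n$ satisfies
\begin{equation}\label{eq:touch}
u(z)\ge u(x)+\xi\cdot(z-x)-\frac a2|z-x|^2\quad\text{for all }z\in B_1.
\end{equation}
As in \cite{ASS,Mooney,NT1,NT3}, the $W^{2,\varepsilon}$ estimate is an estimate for $\Th$. The optimal exponent $\varepsilon(n,\lambda,\Lambda)$ is the supremum of those $p>0$ for which all supersolutions satisfy
\begin{equation}\label{eq:def}
\int_{B_{1/2}}\Th_u^p\,dx\le C(n,\lambda,\Lambda,p)\,\|u\|_{L^\infty(B_1)}^p.
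\end{equation}
Using weak $L^p$ bounds instead gives the same supremum.

If $u$ has a second order Taylor expansion at $x$ and $\Th(x)<\infty$, then $D^2u(x)\ge-\Th(x)I$. For a supersolution, testing with the Taylor polynomial minus $\eta|z-x|^2$ and letting $\eta\to0$ gives, at such a point,
\begin{equation}\label{eq:pointwise}
\Mm(D^2u)\le0,\qquad\text{and hence}\qquad-\Th\,I\le D^2u\le(n-1)\kappa\,\Th\,I.
\end{equation}

We call $u$ \emph{semiconcave} if $u-\frac N2|x|^2$ is concave for some $N\ge0$. We use two classical results.
\begin{itemize}
\item \emph{Alexandrov's theorem} \cite[Theorem 14.25]{Villani}. At almost every $x$, a semiconcave function has a second order Taylor expansion, and $Du(z)=Du(x)+D^2u(x)(z-x)+o(|z-x|)$ as $z\to x$ through points of differentiability.
\item \emph{The area formula} \cite[Chapter 3]{EG}. If $A\subset\R^n$ is Borel and $\Phi\colon A\to\R^n$ is locally Lipschitz, then $|\Phi(A)|\le\int_A|\det D\Phi|$. Here $D\Phi$ is the derivative relative to $A$, which exists and is unique almost everywhere in $A$.
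\end{itemize}

The first lemma is standard; compare \cite[Section 2]{NT3}.

\begin{lemma}\label{lem:lsc}
If $u_j\to u$ in $C(\overline B_1)$ and $x_j\to x\in B_1$, then $\Th_u(x)\le\liminf_j\Th_{u_j}(x_j)$. In particular, $\Th_u$ is lower semicontinuous, hence Borel.
\end{lemma}

\begin{proof}
Let $a>\liminf_j\Th_{u_j}(x_j)$. Along a subsequence, \eqref{eq:touch} holds for $u_j$ at $x_j$ with some slope $\xi_j$. Testing it on a small sphere of fixed radius about $x_j$ shows that the $\xi_j$ are bounded. Any limit point $\xi$ satisfies \eqref{eq:touch} for $u$ at $x$.
\end{proof}

The second lemma is \eqref{eq:idea}. It does not use the equation.

\begin{lemma}\label{lem:area}
Let $u\in C(\overline B_1)$ be semiconcave, with $|u|\le1$. For every $a>0$,
\begin{equation}\label{eq:area}
|\{\Th>a\}|\le|B_1|\min\left\{1,\frac{2n}{\sqrt a}\right\}+\int_{\{\Th\le a\}}\left[\det\left(I+\frac{D^2u}a\right)-1\right]dx.
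\end{equation}
\end{lemma}

\begin{proof}
Put $A:=\{\Th\le a\}$. At each $x\in A$, paraboloids touch $u$ from both sides. So $u$ has a tangent plane $\ell_x$ there, and $|u(z)-\ell_x(z)|\le C|z-x|^2$ in $B_1$, with $C=C(a,N)$. If $x,x'\in A$ and $d:=|x-x'|<1-|x|$, then $|\ell_x-\ell_{x'}|\le5Cd^2$ in $B_d(x)$, whence $|Du(x)-Du(x')|\le5Cd$. Thus
$$
\Phi(x):=x+\frac{Du(x)}a
$$
is locally Lipschitz on $A$, and $D\Phi=I+D^2u/a\ge0$ almost everywhere in $A$.

Suppose $|y|<1-2/\sqrt a$, and let $x$ minimize $u(z)+\frac a2|z-y|^2$ over $\overline B_1$. Then $\frac a2|x-y|^2\le u(y)-u(x)\le2$, so $x\in B_1$. Hence $x\in A$ and $y=\Phi(x)$. By the area formula and Bernoulli's inequality,
$$
\int_A\det\left(I+\frac{D^2u}a\right)dx\ge|B_1|\left(1-\frac2{\sqrt a}\right)_+^n\ge|B_1|-|B_1|\min\left\{1,\frac{2n}{\sqrt a}\right\}.
$$
Subtracting $|A|$ from both sides gives \eqref{eq:area}.
\end{proof}

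\section{A determinant lemma}\label{sct:lemma}

In this section we prove the inequality that fixes the exponent. Assume $\kappa>1$ and set
\begin{equation}\label{eq:constants}
Q:=\frac{(1+\kappa)^2}{4\kappa}>1,\qquad K:=Q^{n-1},\qquad p:=\frac1{2K}<\frac12.
\end{equation}
Thus $p$ is the left side of \eqref{eq:main}.

\begin{lemma}\label{lem:matrix}
There is $\theta=\theta(n,\kappa)<1$ such that every symmetric matrix $M\ge-I$ with $\Mm(M)\le0$ satisfies
$$
p\int_0^1\big[\det(I+sM)-1\big]\frac{ds}{s^{1+p}}\le\theta.
$$
\end{lemma}

\begin{proof}
Let $q(t):=(1-t)(1+\kappa t)$, which is nonnegative on $[0,1]$.

\smallskip
\noindent\emph{Step 1: reduction to one variable.} We claim that there are $b_1,\dots,b_{n-1}\in[0,1]$ with
\begin{equation}\label{eq:factor}
\det(I+sM)\le\prod_{j=1}^{n-1}q(sb_j)\le\frac1{n-1}\sum_{j=1}^{n-1}q(sb_j)^{n-1}\quad\text{for all }s\in[0,1].
\end{equation}
The second inequality is the arithmetic--geometric mean inequality. For the first, if $M\le0$ take all $b_j=0$. Otherwise write the eigenvalues of $M$ as
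$$
-x_1,\dots,-x_k,\ \kappa y_1,\dots,\kappa y_{n-k},\qquad0\le x_i\le1,\quad y_i>0.
$$
The hypothesis says that $\sum y_i\le\sum x_i=:L$, so $1\le k\le n-1$. Enlarging $y_1$ does not decrease the determinant, so we may assume that $\sum y_i=L$.

Cut $[0,L]$ into consecutive intervals of lengths $x_i$, and also into consecutive intervals of lengths $y_i$. This takes $(k-1)+(n-k-1)=n-2$ cuts. Together they divide $[0,L]$ into $n-1$ pieces, possibly degenerate, whose lengths we call $b_j$. (This is the north-west corner rule of transportation theory.) The $x_i$ are the sums of the $b_j$ over the blocks of one partition of $\{1,\dots,n-1\}$, and the $y_i$ are the sums over the blocks of another. In particular $b_j\le1$. On each block,
$$
1-s\sum b_j\le\prod(1-sb_j),\qquad1+\kappa s\sum b_j\le\prod(1+\kappa sb_j).
$$
Applying these to the nonnegative factors $1-sx_i$ and $1+\kappa sy_i$ of the determinant proves \eqref{eq:factor}.

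It now suffices to show that
$$
\phi(b):=p\int_0^1\big[q(sb)^{n-1}-1\big]\frac{ds}{s^{1+p}}<1\quad\text{for }0<b\le1.
$$
Indeed, $\phi$ is a polynomial with $\phi(0)=0$, so we can then take $\theta:=\max_{[0,1]}\phi$.

\smallskip
\noindent\emph{Step 2: the integral in one variable.} For $t\in[0,1]$ write $t=(1-1/\kappa)r$, so that
$$
q(t)=1+4(Q-1)\,r(1-r).
$$
With $\beta:=4(1-1/K)=4-8p>0$, we have
$$
q(t)^{n-1}\le\psi(r):=
\begin{cases}
1+4(K-1)\,r(1-r),&0\le r\le1,\\
r^{-\beta},&r\ge1.
\end{cases}
$$
For $r\le1$ this is the convexity of $x\mapsto x^{n-1}$ on $[1,Q]$. For $r\ge1$ it follows from
$$
0\le q(t)\le1-4(Q-1)\ln r\le r^{-4(Q-1)}\quad\text{and}\quad(n-1)(Q-1)\ge\ln K\ge1-\frac1K.
$$
Since $4(K-1)p=\beta/2$, we compute
$$
p\int_0^\infty[\psi(r)-1]\frac{dr}{r^{1+p}}=\frac{4(K-1)p}{(1-p)(2-p)}-\frac\beta{\beta+p}=\frac\beta{4-6p+2p^2}-\frac\beta{4-7p}<0.
$$
By scaling, the integral stays negative when $\psi(r)$ is replaced by $\psi(cr)$ with $c>0$. Taking $c=b/(1-1/\kappa)$ and using $\psi\ge0$, we conclude that
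\[
\phi(b)\le p\int_0^1[\psi(cs)-1]\frac{ds}{s^{1+p}}<p\int_1^\infty[1-\psi(cs)]\frac{ds}{s^{1+p}}\le1.\qedhere
\]
\end{proof}

\begin{remark}
It is necessary to allow every number $k$ of nonpositive eigenvalues, as Step 1 does. The arXiv version of \cite{NT1} applies the Jacobian bound of its Section 3 with $k=1$, which amounts to
$$
\det(I+M)\le\left(1+\frac{\kappa-1}{n-1}\right)^{n-1}\le e^{\kappa-1}.
$$
This can fail when $M$ has more negative eigenvalues. Let $n$ be even and $b=(1-1/\kappa)/2$. If half the eigenvalues of $M$ equal $-b$ and the other half equal $\kappa b$, then $\Mm(M)=0$, while $\det(I+M)=Q^{n/2}$ is unbounded in $n$. Theorem~\ref{thm:main} shows that \eqref{eq:NT} is nevertheless correct as stated.
\end{remark}

\section{Global \texorpdfstring{$W^{2,\varepsilon}$}{W2,epsilon} estimates}\label{sct:lower}

We now integrate Lemma~\ref{lem:area} in the opening.

\begin{theorem}[Global $W^{2,\varepsilon}$ estimate]\label{thm:global}
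Let $\lambda<\Lambda$ and let $p$ be given by \eqref{eq:constants}. Every supersolution satisfies
$$
\int_{B_1}\Th_u^p\,dx\le C(n,\kappa)\,\|u\|_{L^\infty(B_1)}^p.
$$
\end{theorem}

\begin{proof}
By homogeneity we may assume $\|u\|_{L^\infty(B_1)}=1$.

We first bound the integral for any semiconcave supersolution with $|u|\le1$. Since $D^2u\le NI$, the integrand in \eqref{eq:area} is at most $(1+N/a)^n-1$. Hence $|\{\Th>a\}|=O(a^{-1/2})$ as $a\to\infty$, and $\int_{B_1}\Th^p$ is finite because $p<\frac12$. Only this finiteness will be used, so the final bound does not depend on $N$.

Multiply \eqref{eq:area} by $pa^{p-1}$ and integrate over $a>0$. By \eqref{eq:pointwise}, the integrand in \eqref{eq:area} is at most $C(n,\kappa)\Th/a$ in absolute value. So it vanishes where $\Th=0$, and the double integral converges absolutely. Fubini's theorem gives
$$
\int_{B_1}\Th^p\,dx\le C_0+\int_{\{0<\Th<\infty\}}\int_{\Th(x)}^\infty\left[\det\left(I+\frac{D^2u(x)}a\right)-1\right]pa^{p-1}\,da\,dx,
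$$
where $C_0=(2n)^{2p}|B_1|/(1-2p)$. In the inner integral put $a=\Th(x)/s$ and $M=D^2u(x)/\Th(x)$. By \eqref{eq:pointwise}, Lemma~\ref{lem:matrix} applies to $M$ for almost every $x$, and the inner integral equals
$$
\Th(x)^p\cdot p\int_0^1\big[\det(I+sM)-1\big]\frac{ds}{s^{1+p}}\le\theta\,\Th(x)^p.
$$
Therefore
\begin{equation}\label{eq:final}
\int_{B_1}\Th^p\,dx\le\frac{C_0}{1-\theta}.
\end{equation}

For a general $u$, consider the inf-convolutions
$$
w_j(x):=\min_{y\in\overline B_1}\big\{u(y)+2j^2|x-y|^2\big\},\qquad x\in\overline B_1,\quad j\ge2.
$$
They are semiconcave, and $|w_j|\le1$. Any minimizer $y$ satisfies $|x-y|\le1/j$, so $w_j\to u$ uniformly. If $\varphi$ touches $w_j$ from below at $x\in B_{1-1/j}$, then $\varphi(\cdot+x-y)-2j^2|x-y|^2$ touches $u$ from below at $y\in B_1$. Hence the functions $u_j(x):=w_j((1-1/j)x)$ are semiconcave supersolutions, and they converge uniformly to $u$. Each satisfies \eqref{eq:final}. By Lemma~\ref{lem:lsc} and Fatou's lemma, so does $u$.
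\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For $\lambda<\Lambda$, the lower bound in \eqref{eq:main} follows from Theorem~\ref{thm:global}. The class of supersolutions grows with $\Lambda$, so the case $\lambda=\Lambda$ follows by letting $\Lambda\downarrow\lambda$.

To deduce \eqref{eq:NT}, put $\tau=\lambda/\Lambda$. By Bernoulli's inequality,
$$
\frac{4\lambda\Lambda}{(\lambda+\Lambda)^2}=\tau\left(1-\frac{1-\tau}2\right)^{-2}\ge\tau\big(1+(1-\tau)\big)\ge\tau\left(1+(1-\tau)\left(1-\frac1n\right)\right).
$$
So the lower bound in \eqref{eq:NT} holds for every sequence with $\mu_n\le\frac12\ln n$. One such sequence is $\mu_n=1-e^{-1}-1/n$, which is increasing, exceeds $\frac14$ for $n\ge3$, and tends to $1-e^{-1}$. The sequence used in \cite{NT1} also qualifies, since
\[
\frac{(e-1)\,n\ln n}{1+e\,n\ln n}\left(1+\frac1{n\ln n}\right)^{-n}\le\left(1+\frac1{\ln n}\right)^{-1}=\frac{\ln n}{1+\ln n}<\frac{\ln n}2.\qedhere
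\]
\end{proof}

\section{The upper bound}\label{sct:upper}

It remains to show that \eqref{eq:def} fails above the upper bound in \eqref{eq:main}. Following \cite{ASS,NT1}, we place a truncated fundamental solution at each point of a fine lattice.

Let $\alpha:=(n-1)\kappa-1>0$ and
$$
g(r):=
\begin{cases}
r^{-\alpha}-1-\frac\alpha2(1-r^2),&0<r\le1,\\
0,&r\ge1,
\end{cases}
$$
with $g(0):=+\infty$. On $(0,\infty)$ the function $g$ is $C^1$ and nonincreasing, and $0\le g(r)<r^{-\alpha}$. Put
$$
d(x):=\operatorname{dist}(x,3\mathbb Z^n),\qquad v(x):=g(d(x))-\frac\alpha2|x|^2.
$$

We check that $\Mm(D^2v)\le0$ in the viscosity sense away from the lattice. Where $0<d<1$, the function $v$ differs by an affine function from $|x-z|^{-\alpha}$, with $z$ the nearest lattice point. So the eigenvalues of $D^2v$ are
\begin{equation}\label{eq:eigen}
-\alpha\,d^{-\alpha-2}\quad(n-1\text{ times})\qquad\text{and}\qquad\alpha(\alpha+1)\,d^{-\alpha-2},
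\end{equation}
and $\Mm(D^2v)=0$ by the choice of $\alpha$. If $d(x)\ge1$, then $v=-\frac\alpha2|\cdot|^2$ on a closed half-ball centered at $x$. A test function $\varphi$ touching $v$ from below at $x$ has $D\varphi(x)=Dv(x)$, because $v$ is $C^1$ near $x$. Hence $\partial_{ee}\varphi(x)\le-\alpha$ for the unit vectors $e$ of a closed hemisphere. Since $\partial_{ee}$ is even in $e$, this gives $D^2\varphi(x)\le-\alpha I$, as required.

For small $\rho\in(0,\frac12)$, set $R:=\rho^{\alpha/2}$ and
$$
u(x):=\min\left\{R^2v\left(\frac xR\right),\ 1-\frac\alpha2|x|^2\right\}=\min\left\{\rho^\alpha g\big(d(x/R)\big),\,1\right\}-\frac\alpha2|x|^2.
$$
Near the points of $3R\,\mathbb Z^n$, the function $u$ is a concave quadratic. Elsewhere it is the minimum of two viscosity supersolutions. Thus $u$ is a supersolution, and $-\frac\alpha2\le u\le1$ in $\overline B_1$.

Consider the set
$$
E:=\{x\in B_{1/2}:\ \rho<d(x/R)<2\rho\}.
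$$
It contains at least $c(n)R^{-n}$ disjoint annuli with radii $\rho R$ and $2\rho R$, so $|E|\ge c(n)\rho^n$. On $E$ we have $u(x)=R^2v(x/R)$, and \eqref{eq:eigen} gives $\Th_u\ge\alpha(2\rho)^{-\alpha-2}$. Consequently, for any exponent $p>0$,
$$
\int_{B_{1/2}}\Th_u^p\,dx\ge c\,\rho^{\,n-(\alpha+2)p},
$$
with $c>0$ independent of $\rho$. Letting $\rho\to0$, we see that \eqref{eq:def} forces
$$
p\le\frac n{\alpha+2}=\frac{n\lambda}{(n-1)\Lambda+\lambda}.
$$
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
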